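\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assF}{Assumption (F)}
\newtheorem*{assT}{Assumption (T)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\lec}{\lesssim}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\title{Non-decaying infinite soliton trains\\ for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

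\begin{document}
\maketitle

\begin{abstract}
We construct solutions of nonlinear Schr\"odinger equations which converge to a sum of infinitely many solitons, with no summability condition on the sizes of the solitons. In dimensions $d\le3$, and in every dimension if the nonlinearity is smooth enough, infinitely many copies of an arbitrary bound state form such a train as soon as their velocities are uniformly separated. The velocities may for instance fill a lattice of arbitrarily small mesh. The convergence is exponential and uniform in space, and the separation condition cannot be dropped. For a general energy-subcritical nonlinearity in any dimension, we obtain trains under a logarithmically stronger separation.

\smallskip
\noindent{\it Keywords:} soliton train, multi-soliton, non-decaying solution, nonlinear Schr\"odinger equations.

\smallskip
\noindent{\it Mathematics Subject Classification:} 35Q55 (35C08, 35Q51).
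\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}\tag{\textsc{nls}}
i\partial_tu+\Delta u+f(u)=0,\qquad (t,x)\in\R\times\R^d,\quad d\ge1.
\end{equation}
An \emph{infinite soliton train} is a solution which approaches a sum of infinitely many solitons as $t\to\infty$. Our aim is to show that the solitons of a train need not become small along the train.

We begin with earlier work. Solutions made of finitely many ground states were constructed by Merle \cite{Me}, Martel and Merle \cite{MM}, and C\^ote, Martel and Merle \cite{CMM}. C\^ote and Le Coz \cite{CL} treated excited states with large relative speeds. Infinite trains have been studied for integrable equations: see Kamvissis \cite{Kam} for the cubic equation on the line, and Gassot and G\'erard \cite{GG} for the Benjamin--Ono equation. Without integrability, they were obtained by Le Coz, Li and Tsai \cite{LLT} and by Le Coz and Tsai \cite{LT}. Lin and Tsai \cite{LinT} added uniform bounds on the error and trains of mixed dimensions. These three papers require large relative speeds. They also require the frequencies of the solitons to tend to zero in a summable way, so that the error can be sought in Lebesgue spaces.

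Our hypothesis on the nonlinearity is the following.

\begin{assF}
We have $f(z)=g(|z|^2)z$ with $g\in C^0([0,\infty),\R)\cap C^2((0,\infty),\R)$ and $g(0)=0$. For some $\alpha_1>0$,
\[
|\sigma g'(\sigma)|+|\sigma^2g''(\sigma)|\le C_0\sigma^{\alpha_1/2},\qquad 0<\sigma\le1.
\]
\end{assF}

We call $f$ \emph{energy-subcritical} if moreover the left side is at most $C_0\sigma^{\alpha_2/2}$ for $\sigma\ge1$, where $\alpha_2\ge\alpha_1$ and $(d-2)\alpha_2<4$. This is the class of \cite{LT}.

A \emph{bound state} with frequency $\om>0$ is a nonzero solution $\phi\in H^1(\R^d)$ of $\Delta\phi+f(\phi)=\om\phi$. Given bound states $(\phi_j,\om_j)_{j\ge1}$, velocities $v_j\in\R^d$ and phases $\gamma_j\in\R$, put
\[
R_j=e^{i(\om_jt+\frac12v_j\cdot x-\frac14|v_j|^2t+\gamma_j)}\phi_j(x-v_jt),\qquad R_\infty=\sum_{j\ge1}R_j.
\]

\begin{assT}
The frequencies $\om_j$ are bounded above, and there are $a\in(0,1)$ and $D_a>0$ such that
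\[
|\phi_j(x)|+\om_j^{-1/2}|\nabla\phi_j(x)|\le D_a\om_j^{1/\alpha_1}e^{-a\sqrt{\om_j}|x|},\qquad x\in\R^d,\ j\ge1.
\]
\end{assT}

For energy-subcritical $f$, this holds when the $\phi_j$ are taken from a finite list of bound states, by standard exponential decay. Families with $\om_j\to0$ are given in \cite[Proposition 2.1]{LT}. We measure the separation of the velocities by
\begin{equation}\label{vstar}
v_*=\inf_{j\ne k}\ \ell_j^{-1}\sqrt{\om_j}\,|v_j-v_k|,
\end{equation}
where the numbers $\ell_j\ge1$ are specified in each statement.

The main theorem of Le Coz and Tsai \cite[Theorem 1.2]{LT} gives a train under Assumption (T), for energy-subcritical $f$ with $\alpha_1\ge\alpha_2/(2+\alpha_2)$, provided that $v_*$ (with $\ell_j=1$) is large and
\begin{equation}\label{sum}
\sum_j\om_j^{\frac1{\alpha_1}-\frac d{2r_0}}<\infty\quad\text{for a suitable }r_0>\tfrac{d\alpha_1}2.
\end{equation}
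In \cite[Theorem 1.6]{LT}, the restriction on the exponents is exchanged for $\alpha_1<4/(d+2)$ and a second summability condition, which involves the velocities.

\subsection{Main results}

In our first result nothing like \eqref{sum} is assumed, $v_*$ may be small, and the growth of $f$ is unrestricted.

\begin{theorem}[Non-decaying trains]\label{th1}
Assume (F) and (T), and that either $d\le3$ or $f\in C^{\lfloor d/2\rfloor+1}(\R^2)$. Let
\[
\ell_j=1\ \text{ if }\ \inf_k\om_k>0\ \text{ or }\ \alpha_1<2/d,\qquad \ell_j=1+|\log\om_j|\ \text{ otherwise}.
\]
If $v_*>0$, then \eqref{nls} has a bounded continuous distributional solution $u$ on some interval $[T_0,\infty)$ such that, with $c_1=a/128$,
\[
\|(u-R_\infty)(t)\|_{L^\infty}\le e^{-c_1v_*t},\qquad t\ge T_0.
\]
\end{theorem}

The second result covers all the nonlinearities and dimensions of \cite{LT}. Here $S(I)$ is the usual Strichartz space, with the space exponent kept bounded when $d=2$.

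\begin{theorem}[Trains with logarithmic gaps]\label{th2}
Let $d\ge1$. Assume (F) and (T), with $f$ energy-subcritical, and let $\ell_j=1+|\log\om_j|+\log j$. If $v_*>0$, then \eqref{nls} has a solution $u$ on some interval $[T_0,\infty)$ such that, with $c_1=a/128$,
\[
\|(u-R_\infty)(t)\|_{L^{2+\alpha_2}}+\|u-R_\infty\|_{S([t,\infty))}\le e^{-c_1v_*t},\qquad t\ge T_0.
\]
\end{theorem}

For identical solitons, the hypothesis of Theorem \ref{th1} reads $\inf_{j\ne k}|v_j-v_k|>0$. This is optimal.

\begin{proposition}[Necessity of the separation]\label{nec}
Let $f(z)=|z|^{\alpha_1}z$, assume (T), and let $(\phi_j,\om_j,\gamma_j)=(\phi,\om,0)$ for all $j$. Suppose that the number of indices $j$ with $v_j$ in a ball of radius one is bounded independently of the ball. If a solution satisfies $\|(u-R_\infty)(t)\|_{L^\infty}\to0$ as $t\to\infty$, then $\inf_{j\ne k}|v_j-v_k|>0$.
\end{proposition}

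\begin{remark}[Lattices]
Let all solitons be copies of one bound state, with $\gamma_j=0$, and let the $v_j$ run through $\varepsilon\mathbb Z^d$. Theorem \ref{th1} applies for every $\varepsilon>0$, for example to the cubic and cubic-quintic equations in $\R^3$. Here $e^{-i|x|^2/4t}R_\infty$ is periodic in $x$, and so is the modulus of the interaction $f(R_\infty)-\sum f(R_j)$. A nonzero interaction thus lies in no $L^p$ with $p<\infty$. The series $R_\infty$ diverges at $t=0$, which explains the time $T_0$. The phases, as well as the bound states, are arbitrary in Theorem \ref{th1}, so no reduction to a torus is available in general.
\end{remark}

\begin{remark}[What remains open]
One would like to take $\ell_j=1$ for every $d$ and every energy-subcritical $f$. We do not prove this. Logarithms remain when $d\ge4$ and $f$ is rough, and when $\inf\om_j=0$ and $\alpha_1\ge2/d$. In those cases our theorems do not contain those of \cite{LT}, which allow $\ell_j=1$ under \eqref{sum}. Uniqueness is obtained only for large $v_*$ and in the class used for the construction; see Remark \ref{uniq}.
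\end{remark}

The main difficulty in Theorem \ref{th1} is that fast waves emitted by distant solitons can focus at one point. We control them through regularity along a vector field $Z$ which annihilates each soliton near its center. Differentiating in time in order to cope with a rough $f$ is an idea of Kato \cite{Kato}, and gluing the soliton frames by cutoffs in $x/t$ is in the spirit of \cite{MM}. Our norm measures high frequencies on large balls. For the Cauchy problem with bounded data, uniformly local spaces adapted to the dispersion were used by Zhao \cite{Zh}; see also \cite{DSS}. In dimension three we need slightly more than $3/2$ derivatives of $f(u)$. We get them by adapting the $p$-variation method of Bourdaud, Lanza de Cristoforis and Sickel \cite{BLS} to complex-valued functions.

Section \ref{s2} sets up the equation for the error. Sections \ref{s3} and \ref{s4} deal with the free and the linearized equations. The three results above are proved in Section \ref{s5}.

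\section{The perturbation argument}\label{s2}

We work on $[T,\infty)\times\R^d$, where $T$ is a large integer chosen last. Implicit constants may depend on $f$ and on the train, but not on $T$ or $j$. Set
\begin{gather*}
P=i\partial_t+\Delta,\qquad y=x/t,\qquad J=\nabla-iy/2=e^{i|x|^2/4t}\nabla e^{-i|x|^2/4t},\\
\alpha=\min(\alpha_1,\tfrac14),\qquad\lambda=\frac{av_*}{64},\qquad\lambda_0=\frac\lambda{1+\alpha},\qquad\rho_j=\frac{v_*\ell_j}{16\sqrt{\om_j}}.
\end{gather*}
The open balls of center $v_j$ and radius $8\rho_j$ are disjoint, and $\rho_*=\inf\rho_j>0$. We write $f'$ for the real differential of $f$. On bounded sets $f'$ is $\alpha$-H\"older, $f'(0)=0$, and $|f''(z)|\lec|z|^{\alpha-1}$ for $z\neq0$.

For Theorem \ref{th2}, let $n=1$. For Theorem \ref{th1}, let $n=\max(2,\lfloor d/2\rfloor+1)$ and fix $s$ with
\[
\tfrac d2<s<n,\qquad s<\tfrac32+\alpha\ \text{ if }d\le3,\qquad s<\tfrac1{\alpha_1}\ \text{ if }\alpha_1<\tfrac2d.
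\]
Then fix $\epsilon\in(0,\frac1{6d})$ such that $\delta:=\frac12((2-3\epsilon)s-d)>0$.

\subsection{A vector field adapted to the train}

Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Write $\chi_{v,r}=\chi((y-v)/r)$, and define the following functions of $y$:
\begin{gather*}
c=\sum_j\chi_{v_j,2\rho_j}(v_j-y),\qquad q=\sum_j\chi_{v_j,2\rho_j}\big(\om_j+\tfrac14|y-v_j|^2\big),\\
m=1+\sum_j\rho_j\chi_{v_j,4\rho_j},\qquad b=y+c.
\end{gather*}
Put
\[
\D=\partial_t+b\cdot\nabla,\qquad Z=\D-i\big(\tfrac14|y|^2+\tfrac12c\cdot y+q\big).
\]
A direct computation gives
\begin{equation}\label{PZ}
P=iZ+Q,\qquad Q=J\cdot J-ic\cdot J-q+\frac{id}{2t}.
\end{equation}
In the cone $\mathcal C_j=\{|y-v_j|\le2\rho_j\}$ we have $Z=\partial_t+v_j\cdot\nabla-i(\om_j+\frac14|v_j|^2)$, so $ZR_j=0$ there. Also $\D y=c/t$, $\D m=0$, $|c|\le4m$, and by scaling
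\begin{equation}\label{Dc}
|\D^lc|\lec mt^{-l},\qquad|\D^lq|\lec m^2t^{-l},\qquad|\D^l\dv b|\lec t^{-l-1}.
\end{equation}

We call the integral curves of $\D$ \emph{flow lines}. Along a flow line, either $y$ is constant, or $y$ stays in one ball $|y-v_j|<4\rho_j$ and moves radially towards $v_j$. Straightening the flow lines and removing a phase turns $Z$ into $\partial_t$. The Jacobian changes by a bounded factor over a bounded time. We denote by $U_h=e^{hZ}$ the translation by $h$ in these coordinates. Gauge invariance gives $U_hf(\xi)=f(U_h\xi)$.

Let $B=R_j$ on $\mathcal C_j$. Extend $B$ backward along flow lines by $ZB=0$, and let $B=0$ on the lines which meet no cone. A line which enters $\mathcal C_j$ at time $t'\ge t$ does so at $|x-v_jt'|=2\rho_jt'$. Hence $B$ is bounded, vanishes unless $|y-v_j|<4\rho_j$ for some $j$, and satisfies
\begin{equation}\label{shell}
|B|\lec\om_j^{1/\alpha_1}e^{-4\lambda\ell_jt}\quad\text{on the shell }\rho_j\le|y-v_j|\le4\rho_j.
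\end{equation}

Put $\theta_j=\chi_{v_j,\rho_j}$, $\theta=\sum\theta_j$ and $w=(\theta-1)B$. Then $u=\theta B+\eta$ solves \eqref{nls} if and only if
\begin{equation}\label{eta}
(P+V)\eta=-N(w+\eta)-H,
\end{equation}
where $V=f'(B)$, $N(\xi)=f(B+\xi)-f(B)-V\xi$, and
\[
H=(1-\theta)f(B)+Vw+\sum_j[P,\theta_j]R_j.
\]
The real-linear operator $V$ commutes with $Z$, because $ZB=0$.

\begin{lemma}\label{source}
Let $0\le l\le n$. In the setting of Theorem \ref{th1},
\[
m^{2s}(|Z^lw|+|Z^lH|)+|R_\infty-\theta B|\lec e^{-2\lambda t}.
\]
In the setting of Theorem \ref{th2}, the functions $m^2Z^lw$, $m^2Z^lH$ and $R_\infty-\theta B$ are $O(e^{-2\lambda t})$ in $L^2\cap L^\infty(\R^d)$.
\end{lemma}

\begin{proof}
The functions $w$ and $H$ are supported in the shells. On the $j$-th shell, each of their terms is the product of a coefficient with bounded $\D$-derivatives and a function annihilated by $Z$. The latter is $B$, $f(B)$, $VB$, or $R_j$ with $\phi_j$ replaced by $\nabla\phi_j$. Thus $Z^lw$ and $Z^lH$ obey the bound \eqref{shell}, while $m\lec\ell_j\om_j^{-1/2}$ on the shell.

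If $\ell_j=1$, then $m^{2s}\om_j^{1/\alpha_1}$ is bounded by the choice of $s$. Otherwise, for large $T$, the factor $e^{-2\lambda\ell_jt}$ absorbs any fixed power of $\ell_j/\om_j$. In the setting of Theorem \ref{th2} it also absorbs powers of $j$ and $t$. This proves the bounds for $w$ and $H$.

Next, $R_\infty-\theta B=\sum(1-\theta_j)R_j$, and
\[
(1-\theta_j)|R_j|\lec e^{-2\lambda\ell_jt}\om_j^{1/\alpha_1}e^{-\frac a2\sqrt{\om_j}|x-v_jt|}.
\]
The velocities with $\om_j\sim4^{-k}$ are separated by a multiple of $2^k$. So these indices contribute $O(4^{-k/\alpha_1}e^{-2\lambda t})$ at each point, and we can sum over $k$. In the setting of Theorem \ref{th2} the $L^2$ norms can be summed directly.
\end{proof}

\subsection{Function spaces}

For $\mu\in[\lambda/2,\lambda]$, let $\cH^0_\mu$ and $\cH^n_\mu$ be the spaces with norms
\[
\|F\|_0=\|e^{\mu t}F\|_{L^2((T,\infty)\times\R^d)},\qquad\|F\|_n=\sum_{k+l\le n}\|m^{2k}Z^lF\|_0.
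\]
We omit $\mu$ when there is no ambiguity. Smooth compactly supported functions on $[T,\infty)\times\R^d$ are dense, as one sees in straightened coordinates. For $r\ge1$ we have $|\D^l\chi_{v,r}|\lec m^l$, so these cutoffs are uniformly bounded on $\cH^n$. Put
\[
\cK(h,F)=\inf_{F_1\in\cH^n}\big(\|F-F_1\|_0+h^n\|F_1\|_n\big).
\]
For Theorem \ref{th1} we use the Banach space $X_\mu$ with norm
\begin{equation}\label{X}
\|F\|_X=\sup_{v\in\R^d,\ r\ge1,\ 0<h\le1}\frac{\cK(h,\chi_{v,r}F)}{h^{s/2}+h^sr^{d/2}}.
\end{equation}
Taking $h=1$ gives $\|\chi_{v,r}F\|_0\lec r^{d/2}\|F\|_X$. Taking $F_1=\one_{hm^2\le1}\chi_{v,r}F$ gives
\begin{equation}\label{crit}
\|F\|_X\lec\sup_{v,\ r\ge1}r^{-d/2}\sum_{l\le n}\|\one_{|y-v|\le2r}m^{2s}Z^lF\|_0.
\end{equation}

Choose $\varphi\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$. For $0<h\le1$ set
\[
M_h=\int\varphi(\tau)U_{h\tau}\,d\tau,\qquad\Pi_h=\one_{hm^2\le1}M_h.
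\]
Taylor's formula and integration by parts in $\tau$ give, for every $l$,
\begin{equation}\label{Pi}
\|F-\Pi_hF\|_0\lec\cK(h,F),\qquad\|Z^lM_hF\|_0+\|Z^l\Pi_hF\|_0\lec h^{-l}\|F\|_0.
\end{equation}
The operator $\Pi_h$ moves supports by at most $4/T$ in the variable $y$.

\section{Estimates for the free equation}\label{s3}

Let $GF(t)=i\int_t^\infty e^{i(t-t')\Delta}F(t')\,dt'$. Then $PGF=F$ and $\|GF\|_0\le\mu^{-1}\|F\|_0$.

\begin{lemma}\label{comm}
For $k+l\le n$ we have $m^{2k}Z^lGF=GF_{k,l}$ with $\|F_{k,l}\|_0\lec\|F\|_n$. In particular $G$ is bounded on $\cH^n$.
\end{lemma}

\begin{proof}
We may take $F$ to be a test function. Then $\eta=GF$ is a Schwartz function of $x$ and vanishes for large $t$. Say that a function of $(t,y)$ has weight $k$ if it and all its derivatives are $O(m^k)$, and give $J$ weight $1$. Thus $c$, $\nabla_yc$, $q$, $\nabla_yq$ have weights $1,0,2,1$. We have
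\[
t[Z,J_k]=-J_k-\partial_{y_k}c\cdot J+i\partial_{y_k}q,
\]
and commuting a coefficient with $Z$ raises its weight by at most one. By \eqref{PZ}, $t[P,Z]$ is an operator of order two in $J$ and of weight two. By induction,
\[
[P,Z^l]=t^{-1}\sum_{l'<l}Q_{l,l'}Z^{l'},
\]
with $Q_{l,l'}$ of order at most two in $J$ and of weight at most $2(l-l')$. Also $t[P,m^{2k}]$ has order one and weight $2k$. Hence, if
\[
\mathsf e=\sum_{k+l\le n-1}\ \sum_{|\beta|\le2}\|m^{2k+2-|\beta|}J^\beta Z^l\eta\|_0,
\]
then for $k+l\le n$
\[
\|m^{2k}[P,Z^l]\eta\|_0+\|[P,m^{2k}]Z^l\eta\|_0\lec\mathsf e/T.
\]
So $F_{k,l}:=Pm^{2k}Z^l\eta$ satisfies $\|F_{k,l}\|_0\lec\|F\|_n+\mathsf e/T$, and the same bound holds for $\|\eta\|_n$.

At fixed time $J$ is conjugate to $\nabla$, and the derivatives of $m$ are bounded. Integration by parts therefore gives
\[
\sum_{|\beta|\le2}\|m^{2k+2-|\beta|}J^\beta\xi\|_{L^2}\lec\|m^{2k}Q\xi\|_{L^2}+\|m^{2k+2}\xi\|_{L^2}.
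\]
With $\xi=Z^l\eta$ and $Q=P-iZ$, this yields $\mathsf e\lec\|\eta\|_n+\|F\|_{n-1}+\mathsf e/T$. For large $T$ we conclude that $\mathsf e\lec\|F\|_n$.
\end{proof}

The rest of this section is needed only for Theorem \ref{th1}. Fix $(t_0,x_0)$ and set
\[
y_0=\frac{x_0}{t_0},\qquad\tau=t-t_0,\qquad p=\frac{x-x_0}\tau-y=\frac{t_0(y-y_0)}\tau.
\]
For $\tau>0$, the kernel of $G$ is a constant multiple of $\tau^{-d/2}E$, where $E=e^{-i|x-x_0|^2/4\tau}$. The transpose of $Z$ acts by
\[
Z^{\rm t}(AE)=-E(\D+\dv b+i\Omega)A,\qquad\Omega=\tfrac14|p|^2-\tfrac12c\cdot p+q.
\]
Where $|p|\ge16m$ we have $\Omega\ge|p|^2/8$. By \eqref{Dc}, we also have there $|\D^lp|\lec|p|\tau^{-l}$ and $|\D^l\Omega|\lec|p|^2\tau^{-l}$.

Let $A$ be an amplitude such that $\mathcal O=\operatorname{supp}A\cap\operatorname{supp}\Pi_hF$ is a compact subset of $\{\tau>0\}$. Suppose that $|p|\ge16h^{-1/2}$ on $\mathcal O$, and that $|\D^lA|\lec\tau^{-l}$ where $hm^2\le1$. Integrating by parts $N_0$ times along the flow lines and using \eqref{Pi}, we obtain
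\begin{equation}\label{ibp}
\Big|\iint\tau^{-d/2}AE\,\Pi_hF\Big|\lec\Big\|e^{-\mu t}\tau^{-d/2}\Big(\frac{\tau^{-1}+h^{-1}}{|p|^2}\Big)^{N_0}\Big\|_{L^2(\mathcal O)}\|F\|_0.
\end{equation}

\begin{lemma}\label{far}
For $F\in X$, the limit $GF=\lim_{R\to\infty}G(\chi_{0,R}F)$ exists in $\cH^0$ locally in $y$. If $r\ge1$ and $F=0$ for $|y-v|\le2r$, then
\begin{equation}\label{fareq}
\|\one_{|y-v|\le r}GF\|_0\lec r^{-d/2}\|F\|_X.
\end{equation}
Let $\mathcal M$ be a real-linear operator of norm $O(1)$ on $\cH^0$ which moves supports by at most $1$ in $y$. If $\mathcal MG$ has norm at most $\varepsilon$ on $\cH^0$ and on $\cH^n$, then for all $\Lambda\ge1$
\begin{equation}\label{MG}
\|\mathcal MG\|_{X\to X}\lec\varepsilon\Lambda^{d/2}+\Lambda^{-d/2}.
\end{equation}
In particular $G$ is bounded on $X$.
\end{lemma}

\begin{proof}
Let $\|F\|_X\le1$. Using the cutoffs $\chi_{v,R}$ with $R=2^kr\ge2r$, split the function in \eqref{fareq} into pieces $F_R$ supported in $R\le|y-v|\le4R$. Both the existence of the limit and \eqref{fareq} follow from
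\begin{equation}\label{piece}
\|\one_{|y-v|\le R/2}GF_R\|_0\lec R^{-d/2-\delta}.
\end{equation}
Take $h=R^{-2+3\epsilon}$. By \eqref{X} and \eqref{Pi}, $\|F_R-\Pi_hF_R\|_0\lec R^{-d/2-\delta}$. It remains to treat $\Pi_hF_R$.

Split the kernel smoothly into dyadic parts $\tau\sim\Theta$. The parts with $\Theta>R^\epsilon$ have total norm $O(e^{-\mu R^\epsilon/2})$ on $\cH^0$. For $\Theta\le R^\epsilon$ and $|y_0-v|\le R/2$, we have $|p|\ge t_0R/(4\tau)\ge16h^{-1/2}$ on $\mathcal O$, and
\[
|p|^{-2}(\tau^{-1}+h^{-1})\lec t_0^{-2}\min(\Theta,1)R^{-\epsilon}.
\]
By \eqref{ibp}, these parts contribute in total $O(e^{-\mu t_0}(t_0R)^{-N_1})$ at $(t_0,x_0)$, for every $N_1$. This proves \eqref{piece}.

For \eqref{MG}, given $v,r,h$, let $R=\Lambda\max(r,h^{-s/d})$. Then
\[
\cK(h,\chi_{v,r}\mathcal MG\chi_{v,6R}F)\lec\varepsilon\cK(h,\chi_{v,6R}F)\lec\varepsilon\Lambda^{d/2}(h^{s/2}+h^sr^{d/2}).
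\]
By \eqref{fareq}, the contribution of $(1-\chi_{v,6R})F$ has $\cH^0$ norm $O(R^{-d/2})$, and $R^{-d/2}\le\Lambda^{-d/2}h^{s/2}$.
\end{proof}

\begin{lemma}\label{sup}
There is $N_2$ with the following property. If $\eta,F\in X_\mu$ and $\eta=G(F-V\eta)$, then
\[
|\eta(t,x)|\lec t^{N_2}e^{-\mu t}\big(\|\eta\|_X+\|F\|_X+\|e^{\mu t}F\|_{L^\infty}\big).
\]
If the right side is finite, $\eta$ is continuous.
\end{lemma}

\begin{proof}
We first show that, for any $F\in X$,
\begin{equation}\label{ptw}
|GF(t_0,x_0)|\lec e^{-\mu t_0}\|F\|_X+t_0^d\iint\kappa(t-t_0,y-y_0)|F(t,ty)|\,dt\,dy,
\end{equation}
where $\kappa(\tau,y)=\tau^{-d/2}$ for $0<\tau\le2$, $|y|\le\tau^{1/2-\epsilon}$, and $\kappa=0$ elsewhere.

Split the kernel smoothly into dyadic parts $\tau\sim\Theta$, $|p|\sim K\ge1$, where $K=1$ covers $|p|\le2$. Each part is supported in $|y-y_0|\le4K\Theta/t_0$. Put $h=K^{-2+3\epsilon}$. The parts with $\Theta\le h$ lie in the support of $\kappa(t-t_0,y-y_0)$, and give the integral in \eqref{ptw}.

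Let $\Theta>h$ and $\|F\|_X\le1$. We may replace $F$ by $\tilde F=\chi_{y_0,K\langle\Theta\rangle}F$. On the support of the part under consideration, the $L^2$ norm of $e^{-\mu t}\tau^{-d/2}$ is
\[
O\big(e^{-\mu t_0}e^{-\mu\Theta/2}\Theta^{1/2}\langle\Theta\rangle^{d/2}K^{d/2}\big).
\]
Moreover
\[
\|\tilde F-\Pi_h\tilde F\|_0\lec\langle\Theta\rangle^{d/2}K^{-d/2-\delta},\qquad\|\tilde F\|_0\lec(K\langle\Theta\rangle)^{d/2}.
\]
We use the Cauchy--Schwarz inequality for $\tilde F-\Pi_h\tilde F$. For $\Pi_h\tilde F$ we use \eqref{ibp}, which gains $K^{-3\epsilon N_0}$; for the finitely many $K$ with $K/2<16h^{-1/2}$, Cauchy--Schwarz suffices. The total is $O(e^{-\mu t_0}e^{-\mu\Theta/2}\Theta^{1/2}\langle\Theta\rangle^dK^{-\delta})$, which is summable. This proves \eqref{ptw}, first for $\chi_{0,R}F$ and then in the limit.

Each part is continuous in $(t_0,x_0)$. The parts with $\Theta\le h$ have $L^1$ norms $O(\Theta^{1+d/2}K^d)$, which are summable. So $GF$ is continuous if $F$ is also bounded.

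Since $\epsilon<1/d$, the compactly supported function $\kappa$ lies in a Lebesgue space of exponent greater than $1$. By Young's inequality, some convolution power of $\kappa$ lies in $L^2$. Apply \eqref{ptw} to $F-V\eta$ and iterate the resulting inequality for $|\eta|$ that many times. The last term is bounded by Cauchy--Schwarz and $\|\eta\|_X$, and each iteration costs a factor $t^d$.
\end{proof}

\section{The linearized equation}\label{s4}

We now invert $P+V$ with no assumption on the speeds or on the spectra of the solitons. Given $\om_0>0$ and $L\ge1$, let
\[
\cJ=\{j:\om_j\ge\om_0\},\qquad\Sigma=\bigcup_{j\in\cJ}\{|x-v_jt|\le L\}.
\]
For large $T$ the set $\Sigma$ is contained in the cones and is a union of flow lines. Constants in the next two lemmas may depend on $\om_0$ and $L$. The first lemma expresses that fast waves spend little time in $\Sigma$.

\begin{lemma}\label{high}
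For each $\varepsilon>0$ there is $h_0\in(0,1]$ such that, for large $T$, the operator $\one_\Sigma(1-M_{h_0})G$ has norm at most $\varepsilon$ on $\cH^0_\lambda$ and on $\cH^n_\lambda$.
\end{lemma}

\begin{proof}
The operator $\one_\Sigma(1-M_{h_0})$ commutes with $m$ and $Z$. By Lemma \ref{comm}, it is enough to treat $\cH^0$.

Fix $\Theta\ge1$, let $t_1\ge T\ge\Theta$, and let $I=[\max(T,t_1-\Theta),t_1]$. We claim that
\begin{equation}\label{xray}
\int_I\|\one_\Sigma e^{i(t-t_1)\Delta}\xi\|_{L^2}^2dt\lec_\Theta\|\xi\|_{L^2}\|\langle iJ(t_1)\rangle^{-1}\xi\|_{L^2}+T^{-1}\|\xi\|_{L^2}^2.
\end{equation}
Bound $\one_\Sigma$ by $\Xi=\sum_j\chi((x-v_jt)/L)$. After conjugation by $e^{i|x|^2/4t_1}$, the operator $\int_Ie^{-i(t-t_1)\Delta}\Xi e^{i(t-t_1)\Delta}dt$ has exactly the Weyl symbol
\[
\sigma(x,k)=\int_I\Xi\big(t,\,tx/t_1+2(t-t_1)k\big)\,dt.
\]
In the variable $y$, the path of integration is a segment, traversed at speed comparable to $|k|/t_1$. The support of $\Xi$ lies in balls of radius $4L/t_1$ with $16\rho_*$-separated centers. The segment meets $O(1+\Theta|k|/T)$ of them, and spends time $O(L/|k|)$ in each. Hence $\sigma$ and all its derivatives are $O(\langle k\rangle^{-1}+T^{-1})$.

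We use the Calder\'on--Vaillancourt theorem in the following form \cite[Section 18.6]{Ho}: a Weyl symbol which is $O(\langle k\rangle^{\nu})$ together with all its derivatives defines a bounded operator from $H^\nu$ to $L^2$. Applying it to $\sigma\chi(k/T)$ with $\nu=-1$, and to the remainder with $\nu=0$, gives \eqref{xray}.

Now write $F=F'+F''$ with $F'(t)=\chi(-iJ(t)/K)F(t)$. Split the integral defining $GF''$ at $t'=t+\Theta$. By \eqref{xray}, Cauchy--Schwarz and Fubini,
\[
\|\one_\Sigma GF''\|_0\le\big(C_\Theta(K^{-1}+T^{-1})^{1/2}+\lambda^{-1}e^{-\lambda\Theta}\big)\|F\|_0.
\]
Since $tJ$ commutes with $P$, we have $\|J^\beta GF'\|_0\lec K^{|\beta|}\|F\|_0$. On $\Sigma$ the functions $c$ and $q$ are bounded, so \eqref{PZ} gives $\|\one_\Sigma ZGF'\|_0\lec K^2\|F\|_0$. Therefore
\[
\|\one_\Sigma(1-M_{h_0})GF'\|_0\lec h_0K^2\|F\|_0.
\]
It remains to choose $\Theta$, $K$, $h_0$ and $T$, in this order.
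\end{proof}

Sources which are smooth in time are treated one soliton at a time. The eigenvalues of the different solitons may have real parts dense near $-\lambda$, so we accept a small loss in the rate of decay.

\begin{lemma}\label{low}
There is $\mu\in(\lambda_0,\lambda)$ such that the following holds for large $T$ and all $j\in\cJ$. Let $F_j$ be supported in $|x-v_jt|\le L$, with
\[
[\![F_j]\!]:=\sum_{l\le n+1}\|Z^lF_j\|_{\cH^0_\lambda}<\infty.
\]
Then there are $\zeta_j$ and $e_j$, supported in $\mathcal C_j$ and real-linear in $F_j$, such that $(P+V)\zeta_j=F_j+e_j$ and
\[
\sum_{l\le n}\big(\|Z^l\zeta_j\|_{\cH^0_\mu}+T\|Z^le_j\|_{\cH^0_\lambda}\big)\lec[\![F_j]\!].
\]
\end{lemma}

\begin{proof}
Pass to the rest frame of $R_j$ and remove its phase. In $\mathcal C_j$, the operator $Z$ becomes $\partial_t$, and $(P+V)\zeta=F_j$ becomes
\begin{equation}\label{ode}
\partial_t\zeta=\cL_j\zeta+F,\qquad\cL_j=i(\Delta-\om_j)+\mathcal V_j,\quad\mathcal V_j=if'(\phi_j),\quad F=-iF_j.
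\end{equation}
We solve \eqref{ode} on all of $\R^d$. Regard it as a real system and complexify it. The free part is then diagonal with entries $\pm i(\Delta-\om_j)$. Let $R^0(z)$ be its resolvent, for $-\lambda\le\operatorname{Re}z\le-\lambda/2$.

If $\xi$ is supported in a fixed ball, the $L^2$ norms of $\hat\xi$ on spheres centered at the origin are uniformly $O(\|\xi\|_{L^2})$. Thus
\[
\|R^0(z)\xi\|_{L^2}^2\lec\|\xi\|_{L^2}^2\int_0^\infty\frac{dk}{\lambda^2+(k^2+\om_j-|\operatorname{Im}z|)^2},
\]
and the integral tends to $0$ as $|\operatorname{Im}z|\to\infty$. The potentials $\mathcal V_j$, $j\in\cJ$, decay exponentially, uniformly in $j$. So there is $K_0$ such that $\|R^0(z)\mathcal V_j\|\le\frac12$ for $|\operatorname{Im}z|\ge K_0$. For such $z$, the resolvent $(z-\cL_j)^{-1}$ is uniformly bounded on $L^2$, and is $O(\langle z\rangle)$ from $L^2$ to $H^2$.

Let $\mathcal R$ be the part $|\operatorname{Im}z|\le K_0$ of the strip. For small $\nu>0$, $R^0(z)$ is uniformly bounded on $\mathcal R$ from $e^{-\nu\langle x\rangle}L^2$ to $e^{-\nu\langle x\rangle}H^1$, because conjugation by the weight perturbs $\Delta$ by a first order operator of size $O(\nu)$. We take $\nu$ so small that $e^{\nu\langle x\rangle}\mathcal V_j$ is also uniformly bounded. Then we fix $\mu\in(\lambda_0,\lambda)$ with $\lambda-\mu\le\nu\rho_*/2$.

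By (T) and the Arzel\`a--Ascoli theorem, the pairs $(\om_j,\mathcal V_j)$, $j\in\cJ$, have compact closure in $\R\times L^\infty$. For each pair in the closure, $R^0(z)\mathcal V$ is compact. By the analytic Fredholm theorem, the resolvent has finitely many poles in $\mathcal R$. A vertical segment free of poles remains so for nearby pairs. By compactness, we find $\mu_j\in[\frac12(\lambda+\mu),\lambda)$ such that $(z-\cL_j)^{-1}$ is bounded on $\mathcal R\cap\{\operatorname{Re}z=-\mu_j\}$, uniformly in $j$.

Let $\Gamma_j$ consist of this segment, the half-lines $\operatorname{Re}z=-\lambda$, $|\operatorname{Im}z|\ge K_0$, and the two horizontal segments joining them. Extend $F$ by reflection and cutoff to a function of $t\in\R$ which vanishes for $t\le T-1$ and has comparable norms. Its Laplace transform $\hat F(z)=\int e^{-zt}F\,dt$ belongs to the Hardy space of $\operatorname{Re}z>-\lambda$, and
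\[
\|\hat F(z)\|_{L^2}\lec(\lambda+\operatorname{Re}z)^{-1/2}[\![F_j]\!].
\]
By Cauchy's theorem, the inversion formula for $F$ holds along $\Gamma_j$. Hence
\[
\zeta(t)=\frac1{2\pi i}\int_{\Gamma_j}e^{zt}(z-\cL_j)^{-1}\hat F(z)\,dz
\]
solves \eqref{ode}. It is real, since $\Gamma_j$ is symmetric under conjugation.

Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ comes from the half-lines. For $l\le n$, Plancherel's theorem gives
\[
\|e^{\lambda t}\partial_t^l\zeta'\|_{L^2_tH^1_x}\lec[\![F_j]\!].
\]
The identity $(z-\cL_j)^{-1}=R^0+R^0\mathcal V_j(z-\cL_j)^{-1}$ and the compact support of $\hat F(z)$ give
\[
\|e^{\nu\langle x\rangle}\partial_t^l\zeta''(t)\|_{H^1}\lec e^{-\mu_jt}[\![F_j]\!].
\]
Set $\zeta_j=\theta_j\zeta$ and $e_j=[P,\theta_j]\zeta$. The commutator is a first order operator in $x$ whose coefficients, with all their time derivatives, are $O(1/t)$. They are supported in $|x|\ge\rho_*t$, where $e^{-\mu_jt-\nu|x|}\le e^{-(\lambda+\nu\rho_*/2)t}$. The bounds follow.
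\end{proof}

Let $\cX_\mu=X_\mu$ in the setting of Theorem \ref{th1}, and $\cX_\mu=\cH^1_\mu$ in that of Theorem \ref{th2}. We call an operator \emph{weakly continuous} if it preserves distributional convergence of bounded sequences.

\begin{proposition}\label{inv}
There is $\mu\in(\lambda_0,\lambda)$ such that, for large $T$, there is a weakly continuous real-linear operator $\cG:\cX_\lambda\to\cX_\mu$, bounded independently of $T$, for which $\eta=\cG F$ satisfies $\eta=G(F-V\eta)$.
\end{proposition}

\begin{proof}
By (T), $\sup_{\Sigma^c}|B|$ is small if we take $\om_0$ small and then $L$ large. We fix them so that $\one_{\Sigma^c}VG$ has norm at most $1/6$ on $\cX_\lambda$. Let $\mu$ be given by Lemma \ref{low}. By Lemma \ref{high} and \eqref{MG}, we can fix $h_0$ so that $V\one_\Sigma(1-M_{h_0})G$ also has norm at most $1/6$ on $\cX_\lambda$.

Apply Lemma \ref{low} to $F_j=\one_{|x-v_jt|\le L}VM_{h_0}GF$, $j\in\cJ$. By \eqref{Pi},
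\[
[\![F_j]\!]\lec_{h_0}\|\one_{|x-v_jt|\le L}GF\|_{\cH^0_\lambda}.
\]
The cones are disjoint, so these bounds can be squared and summed. We obtain
\begin{equation}\label{sums}
\Big\|\sum_jF_j\Big\|_{\cX_\lambda}+\Big\|\sum_j\zeta_j\Big\|_{\cX_\mu}+T\Big\|\sum_je_j\Big\|_{\cX_\lambda}\lec_{h_0}\|F\|_{\cX_\lambda},
\end{equation}
also for sums over any subset of $\cJ$. For $\cH^1$, this uses that $m$ is constant on each cone. For $X$, it follows from \eqref{crit}, since $\rho_j$ and $m|_{\mathcal C_j}$ are then bounded for $j\in\cJ$.

Put $\mathcal AF=GF-\sum\zeta_j$. Then $(P+V)\mathcal A=1+\mathcal E$, where
\[
\mathcal EF=\one_{\Sigma^c}VGF+V\one_\Sigma(1-M_{h_0})GF-\sum_je_j.
\]
For large $T$, $\mathcal E$ has norm at most $1/2$ on $\cX_\lambda$. We set $\cG=\mathcal A(1+\mathcal E)^{-1}$.

The operator $G$ is weakly continuous: it is bounded on $\cH^0$, and in the case of $X$ the distant part of the source is controlled by \eqref{fareq}. The sums over $j$ are locally finite and the Neumann series converges in norm. So $\cG$ is weakly continuous.

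Finally $\zeta_j=GP\zeta_j$, because the difference is a free wave in $\cH^0_\mu$. By \eqref{sums} and weak continuity, this identity can be summed over $j$. Hence $\eta=\cG F$ satisfies $\eta=GP\eta=G(F-V\eta)$.
\end{proof}

\section{Construction of infinite soliton trains}\label{s5}

From now on $\mu$ is given by Proposition \ref{inv}. We use the Schauder--Tychonoff theorem: a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself, with relatively compact image, has a fixed point.

\subsection{Proof of Theorem \ref{th1}}

We first prove a composition estimate. For a function $\xi$ of $(\tau,x)\in\R\times\R^d$, let
\[
[\xi]_h=\|\min(1,h|D_\tau|)^n\xi\|_{L^2(\R\times\R^d)}.
\]

\begin{lemma}\label{comp}
Let $B_0(x)$ be bounded and measurable, and let $N_{B_0}(\xi)=f(B_0+\xi)-f(B_0)-f'(B_0)\xi$. Suppose that $\xi\in L^2$, $|\xi|\le A_\infty\le1$, and $[\xi]_{h'}\le A_2(h'/h)^s$ for all $h'\ge h$. Then
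\[
[N_{B_0}(\xi)]_h\lec A_\infty^\alpha A_2,
\]
with a constant depending on $B_0$ only through a bound for $\sup|B_0|$.
\end{lemma}

\begin{proof}
Let $u=\chi(hD_\tau)\xi$, with a one-dimensional cutoff $\chi$, and denote $\partial_\tau$ by a prime. Then
\[
\|\xi-u\|_2+h^n\|\partial_\tau^nu\|_2\lec A_2,\qquad\|u\|_\infty+h\|u'\|_\infty\lec A_\infty.
\]
On arguments of size $O(A_\infty)$, the map $N_{B_0}$ has Lipschitz constant $O(A_\infty^\alpha)$. So it suffices to estimate $[N_{B_0}(u)]_h$.

If $d\ge4$, then $f\in C^n$. The chain rule and the Gagliardo--Nirenberg inequality in $\tau$ give $\|\partial_\tau^nN_{B_0}(u)\|_2\lec A_\infty\|\partial_\tau^nu\|_2$, which suffices.

Let $d\le3$, so that $n=2$. By Plancherel's theorem, $[F]_h$ is controlled by the $L^2$ norms of the symmetric second differences of $F$ with step $\sigma\le h$. We may replace $u(\cdot\pm\sigma)$ by $u\pm\sigma u'$, since the error is $O(A_2)$ in $L^2$. For bounded $z$ and $\zeta$,
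\[
|f(z+\zeta)+f(z-\zeta)-2f(z)|\lec|\zeta|^2(|z|+|\zeta|)^{\alpha-1},
\]
and the right side increases with $|\zeta|$. It is therefore enough to prove $\int I(x)\,dx\lec A_\infty^{2\alpha}A_2^2$, where
\[
I(x)=\int_\R|hu'|^4(|B_0+u|+|hu'|)^{2\alpha-2}\,d\tau.
\]

Let $\varrho=2+2\alpha$. For a function $\zeta$ on $\R$, let $\Var(\zeta)^\varrho$ be the supremum of $\sum|\zeta(\tau_i)-\zeta(\tau_i')|^\varrho$ over finite families of non-overlapping intervals with endpoints $\tau_i,\tau_i'$. This defines a seminorm. Since $|z_1-z_2|^2\le2\big||z_1|z_1-|z_2|z_2\big|$, we have
\begin{equation}\label{var}
\Var(\zeta)^\varrho\lec\|\zeta\|_\infty^{2\alpha}\int|\zeta||\zeta'|.
\end{equation}

For almost every $x$, the function $u'$ is continuous and tends to $0$ at infinity. Start from one point in each component of $\{u'\ne0\}$ and proceed in both directions. This divides the component into intervals with endpoints $\tau_i,\tau_i'$ on which
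\[
|u'-u'(\tau_i)|\le\tfrac12|u'(\tau_i)|,\quad\text{with equality at }\tau_i'.
\]
On such an interval, the component of $B_0+u$ in the direction $u'(\tau_i)$ has derivative at least $\frac12|u'(\tau_i)|$. Use this component as the variable of integration, and put $p_i=h|u'(\tau_i)|$. As $\alpha<\frac12$, the interval contributes to $I(x)$ at most a constant times
\[
hp_i^3\int_\R(|z|+p_i)^{2\alpha-2}dz\lec hp_i^\varrho.
\]
Hence $I(x)\lec h^{1+\varrho}\Var(u'(\cdot,x))^\varrho$.

Let $h_k=2^kh$ and $u_k=(\chi(h_kD_\tau)-\chi(h_{k+1}D_\tau))\xi$. Then $u'=\sum_{k\ge0}u_k'$ uniformly, $\|u_k\|_\infty\lec A_\infty$, and $\|u_k\|_2\lec2^{ks}A_2$. By \eqref{var} and Bernstein's inequalities,
\[
h^{1+\varrho}\int\Var(u_k')^\varrho\,dx\lec A_\infty^{2\alpha}A_2^2\,2^{-k(3+2\alpha-2s)}.
\]
Since $s<\frac32+\alpha$, we can sum over $k$ by the triangle inequality in $L^\varrho_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
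Let $(\psi_k)_{k\in\mathbb Z}$ be a smooth partition of unity in $t$ made of translates, with $\psi_k$ supported in $(k-1,k+1)$. Put $\psi=\sum_{k\ge T+3}\psi_k$. The set
\[
\mathcal B=\{\eta:\ \|\eta\|_{X_\mu}\le1,\ |\eta|\le e^{-\lambda_0t}\}
\]
is closed and convex in $L^2_{\rm loc}$. On it we define
\[
\Phi\eta=-\cG\big(\psi N(w+\eta)+H\big).
\]

Let $\eta\in\mathcal B$ and $\xi=w+\eta$. By Lemma \ref{source} and \eqref{crit}, the norms of $w$ and $H$ in $X_\lambda$ tend to $0$ as $T\to\infty$. So $\|\xi\|_{X_\mu}\le2$ and $|\xi|\le2e^{-\lambda_0t}$.

For $k\ge T+3$ and $F$ supported in $|t-k|\le2$, let $F^\natural(\tau,x)=(U_\tau F)(k,x)$. In these coordinates $Z=\partial_\tau$, and $m$ and $B$ do not depend on $\tau$. Plancherel's theorem and a cutoff in $\tau$ give, in the spaces with rate $\mu$,
\begin{equation}\label{window}
\cK(h,F)\sim e^{\mu k}\big([F^\natural]_h+\|\min(1,hm^2)^nF^\natural\|_2\big).
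\end{equation}
The same holds with $\lambda$ in place of $\mu$.

Let $\tilde\psi_k$ be a cutoff in $(k-2,k+2)$ equal to $1$ on the support of $\psi_k$, and let $\xi_k=\tilde\psi_k\chi_{v,2r}\xi$. Since $N$ acts pointwise, $\chi_{v,r}\psi_kN(\xi)=\chi_{v,r}\psi_kN(\xi_k)$. By \eqref{X} and \eqref{window}, Lemma \ref{comp} applies to $\xi_k^\natural$ with
\[
A_\infty\sim e^{-\lambda_0k},\qquad A_2\sim e^{-\mu k}(h^{s/2}+h^sr^{d/2}).
\]
The second term of \eqref{window} is handled by $|N(\xi_k)|\lec A_\infty^\alpha|\xi_k|$. Thus
\[
\|\psi_kN(\xi)\|_{X_\lambda}\lec e^{(\lambda-\mu-\alpha\lambda_0)k}=e^{-(\mu-\lambda_0)k}.
\]
Summing over $k$, we see that $\psi N(\xi)+H$ tends to $0$ in $X_\lambda$ as $T\to\infty$, uniformly on $\mathcal B$. It is also pointwise $O(e^{-\lambda t})$. Proposition \ref{inv} and Lemma \ref{sup} give, for large $T$,
\[
\|\Phi\eta\|_{X_\mu}\le1,\qquad|\Phi\eta|\le Ct^{N_2}e^{-\mu t}\le e^{-\lambda_0t}.
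\]
So $\Phi$ maps $\mathcal B$ into itself.

The set $\Phi(\mathcal B)$ is contained in the image under $G$ of a bounded subset of $X_\mu$. By the local smoothing estimate \cite{CS}, $G$ is bounded from $\cH^0$ to $L^2_{\rm loc}(H^{1/2}_{\rm loc})$. The equation bounds the time derivative in $L^2_{\rm loc}(H^{-2})$. By the Aubin--Lions lemma, $G$ is compact from $\cH^0$ to $L^2_{\rm loc}$. Together with \eqref{fareq}, this shows that $\Phi(\mathcal B)$ is relatively compact in $L^2_{\rm loc}$. Since $\cG$ is weakly continuous, it follows that $\Phi$ is continuous.

Let $\eta$ be a fixed point. It is continuous by Lemma \ref{sup}, and it solves \eqref{eta} for $t>T+3$. Thus $u=\theta B+\eta$ solves \eqref{nls} there. By Lemma \ref{source}, $|u-R_\infty|\lec e^{-\lambda_0t}$. As $\lambda_0>\lambda/2=c_1v_*$, the theorem follows.
\end{proof}

\begin{remark}[Uniqueness at high speed]\label{uniq}
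Let $C_f$ be a Lipschitz constant of $f$ on the disc of radius $1+\sup_j\|\phi_j\|_\infty$. Suppose that $v_*$ is so large that $\lambda>2^{d+2}C_f$. Then there is at most one solution $\theta B+GF$ with $F\in X_\mu$ and $|GF|\le1$. Indeed, the difference of two such solutions is $\xi=G\tilde F$ with $\tilde F\in X_\mu$ and $|\tilde F|\le C_f|\xi|$. By \eqref{fareq}, the function $\mathsf a(r)=\|\one_{|y|\le r}\xi\|_0$ satisfies
\[
\mathsf a(r)\le2^{-d-1}\mathsf a(4r)+Cr^{-d/2},\qquad\mathsf a(r)\le Cr^{d/2}.
\]
Iterating gives $\mathsf a(r)\lec r^{-d/2}$. Since $\mathsf a$ is nondecreasing, it vanishes.
\end{remark}

\subsection{Proof of Theorem \ref{th2}}

Let $r_2=2+\alpha_2$, and put
\[
\mathcal S_\mu=e^{-\mu t}L^2_t(L^2\cap L^{r_2}),\qquad\mathcal N_\mu=e^{-\mu t}L^2_t(L^2+L^{r_2'}).
\]
Strichartz estimates \cite{Caz} on unit time intervals, summed by Young's inequality, show that $G$ maps $\mathcal N_\mu$ to $\mathcal S_\mu$. Define spaces $Y_\mu$ and $\tilde Y_\mu$ by
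\begin{align*}
\|\eta\|_Y&=\|Z\eta\|_{\mathcal S}+\|m^2\eta\|_{\mathcal S}+\sum_{|\beta|\le2}\|m^{2-|\beta|}J^\beta\eta\|_0,\\
\|F\|_{\tilde Y}&=\|F\|_0+\|ZF\|_{\mathcal N}+\|m^2F\|_{\mathcal N}.
\end{align*}
Then $Y\subset\cH^1\subset\tilde Y$. Repeat the proof of Lemma \ref{comm} with $n=1$, using the Strichartz bound for $Z\eta$ and $m^2\eta$. Its elliptic step involves only $\|F\|_0$. We find that $G$ maps $\tilde Y$ to $Y$.

For $F\in\tilde Y_\lambda$, let $\tilde\cG F=GF-\cG VGF$. Then $\eta=\tilde\cG F$ lies in $\cH^1_\mu$ and satisfies $\eta=G(F-V\eta)$. So $\tilde\cG$ is bounded from $\tilde Y_\lambda$ to $Y_\mu$, uniformly in $T$.

Let $\|\eta\|_{Y_\mu}\le1$. By \eqref{PZ}, $\|P\eta\|_0\lec1$. Since $tJ$ commutes with $P$,
\[
\Big|\frac d{dt}\|tJ\eta\|_{L^2}^2\Big|\le2t^2\|P\eta\|_{L^2}\|J\cdot J\eta\|_{L^2}.
\]
Integrating from $\infty$, and using Sobolev's embedding and Strichartz estimates, we get
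\begin{equation}\label{H1}
\|J\eta(t)\|_{L^2}+\|\eta(t)\|_{L^2\cap L^{r_2}}+\|\eta\|_{S([t,\infty))}\lec e^{-\mu t}.
\end{equation}
For $2\le p\le2+2\alpha_2$, subcriticality gives $H^{1+2/p}\subset L^p$. Interpolation between $H^1$ and $H^2$ then yields
\[
\|\eta(t)\|_{L^p}^p\lec e^{-(p-2)\mu t}\sum_{|\beta|\le2}\|J^\beta\eta(t)\|_{L^2}^2.
\]

Put $\xi=w+\eta$. We have $|N(\xi)|\lec|\xi|^{1+\alpha}+|\xi|^{1+\alpha_2}$ and $(1+\alpha)\mu>\lambda$. By the last display and Lemma \ref{source},
\[
\|N(\xi)\|_{\cH^0_\lambda}\lec e^{-((1+\alpha)\mu-\lambda)T}.
\]
Since $ZB=0$, we have $ZN(\xi)=(f'(B+\xi)-f'(B))Z\xi$, and so
\[
|ZN(\xi)|+m^2|N(\xi)|\lec(|\xi|^\alpha+|\xi|^{\alpha_2})(|Z\xi|+m^2|\xi|).
\]
For $0<\varepsilon\le1$ we have $|\xi|^\alpha\le\varepsilon^\alpha+\varepsilon^{\alpha-\alpha_2}|\xi|^{\alpha_2}$. Take $\varepsilon=e^{-\mu t}$. By \eqref{H1}, the first factor above is $O(e^{-\alpha\mu t})$ in $L^\infty+L^{r_2/\alpha_2}$. H\"older's inequality now gives
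\[
\|N(\xi)\|_{\tilde Y_\lambda}\lec e^{-((1+\alpha)\mu-\lambda)T}.
\]
By Lemma \ref{source}, $\|H\|_{\tilde Y_\lambda}$ also tends to $0$ as $T\to\infty$.

Hence, for large $T$, the map $\eta\mapsto-\tilde\cG(N(w+\eta)+H)$ preserves the unit ball of $Y_\mu$. This ball is convex and bounded in $H^1_{\rm loc}$ of space-time, and it is compact in $L^2_{\rm loc}$. If $\eta_k\to\eta$ in the ball for the $L^2_{\rm loc}$ topology, then $N(w+\eta_k)$ converges to $N(w+\eta)$ locally in measure, and so weakly in the reflexive space $\tilde Y_\lambda$. The map is therefore continuous, and it has a fixed point $\eta$. The function $u=\theta B+\eta$ solves \eqref{nls}. The stated estimate follows from \eqref{H1}, Lemma \ref{source} and $\mu>c_1v_*$. \qed

\subsection{Proof of Proposition \ref{nec}}

Suppose that $|v_{j_\nu}-v_{k_\nu}|\to0$ with $j_\nu\ne k_\nu$. Let $u^\nu$ and $R^\nu$ be the images of $u$ and $R_\infty$ under the Galilean transformation which brings $v_{j_\nu}$ to $0$. The profile $R^\nu$ has velocities $v_j-v_{j_\nu}$ and zero phases. The norm $\|(u^\nu-R^\nu)(t)\|_{L^\infty}$ does not depend on $\nu$.

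Along a subsequence, the counting measures of these velocities converge vaguely to an integer-valued measure. The limit has uniformly bounded mass on unit balls, and mass $k\ge2$ at the origin. By exponential decay, $R^\nu$ converges locally uniformly on $\{t\ge1\}$ to the corresponding profile $\bar R$.

Let $t_l=2\pi l/\om$. All solitons of $\bar R$ with nonzero velocity leave every compact set, so $\bar R(t+t_l,x)\to ke^{i\om t}\phi(x)$ locally uniformly. By a diagonal argument, a sequence of solutions $u^{\nu_l}(t+t_l,x)$ has the same locally uniform limit. This limit therefore solves \eqref{nls}, which forces $f(k\phi)=kf(\phi)$. That is impossible for $k\ge2$. \qed

\end{document}
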